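\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Contractions of length greater than $n-2$]{Birational Fano-Mori contractions of length greater than $n-2$ on singular varieties}
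\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a birational Fano-Mori contraction of an $n$-dimensional variety with canonical singularities. We show that all contracted rational curves have anticanonical degree greater than $n-2$ if and only if $f$ is a weighted blow-up of finitely many smooth points with weights $(1,a,b,\ldots,b)$, where $a$ divides $b$. Neither a polarization nor $\Q$-factoriality is assumed.

We then describe the divisorial contractions of length greater than $r$ whose general non-trivial fibre has dimension at most $r+1$. Here the singularities may be arbitrarily bad in codimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety of dimension $n$ with $K_X$ $\Q$-Cartier. Let $f:X\to Z$ be a Fano-Mori contraction, that is, a contraction which is not an isomorphism and for which $-K_X$ is $f$-ample. The main examples are the contractions of $K_X$-negative extremal rays. The \emph{length} of $f$ is
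$$
l(f)=\inf\{-K_X\cdot C:\ C\text{ is a rational curve contracted by }f\}.
$$
If $L$ is an $f$-ample Cartier divisor and $-(K_X+rL)$ is $f$-ample, then $l(f)>r$. The condition $l(f)>r$ is a priori much weaker, since it provides no divisor of small degree on the contracted curves.

Andreatta and Tasin \cite{AT14} studied birational extremal contractions of $\Q$-factorial terminal varieties in the presence of such an $L$. For $r=n-2$ they showed that $f$ is the weighted blow-up of a smooth point with weight $(1,1,b,\ldots,b)$. They deduced a generic description of the divisorial contractions with fibres of dimension at most $r+1$. The value $r=n-3$ is considered in \cite{AT16} and \cite{An18}. All these papers slice $X$ by members of $|L|$, following \cite{AW93}.

Under a hypothesis on the length alone, such results are known for smooth and for toric varieties. Andreatta and Occhetta \cite[Theorem 5.1]{AO02} proved that a divisorial extremal contraction of a manifold whose non-trivial fibres have dimension $l(f)$ is a smooth blow-up; see also \cite{HN13}. Fujino and Sato \cite{FS20} proved that a birational extremal ray of a $\Q$-factorial toric variety has length at most $n-1$, with equality only for the weighted blow-ups $(1,a,\ldots,a)$. For contractions to a point, Fujino, Jovinelly, Lehmann and Riedl \cite{FJLR} recently characterized $\PP^n$ among singular varieties by the condition $l>n$.

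\medskip
Our first result removes the polarization from \cite[Theorem 1.1]{AT14}. It also allows canonical singularities, and needs neither $\Q$-factoriality nor extremality.

\begin{theorem}\label{n-2}
Let $X$ be a variety of dimension $n\ge3$ with canonical singularities and let $f:X\to Z$ be a birational Fano-Mori contraction. The following are equivalent.
\begin{enumerate}
\item $l(f)>n-2$.
\item $f$ is a weighted blow-up of finitely many smooth points of $Z$, each with a weight of the form $(1,a,b,\ldots,b)$, where $a$ divides $b$.
\end{enumerate}
In this case $l(f)$ is the least of the numbers $n-2+a/b$. If $X$ is terminal, then $a=1$ at every point.
\end{theorem}

The bound $n-2$ is sharp, and the theorem fails for log terminal singularities (Example \ref{sharp}).

\medskip
The second result extends \cite[Theorem 1.2]{AT14} in the same way. Its hypothesis on $E$ holds for every divisorial extremal contraction of a $\Q$-factorial variety. Condition (a) holds for canonical singularities.

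\begin{theorem}\label{main}
Let $f:X\to Z$ be a birational Fano-Mori contraction whose exceptional locus is a $\Q$-Cartier prime divisor $E$, with $-E$ $f$-ample, and put $C=f(E)$. Let $r\ge0$ be an integer such that $l(f)>r$ and the general fibre of $E\to C$ has dimension at most $r+1$. Assume that
\begin{center}
{\rm(a)} $K_X$ is Cartier in codimension two, \quad or \quad {\rm(b)} $l(f)\ge r+1$.
\end{center}
\begin{enumerate}
\item Then $\codim_ZC=r+2$. Near the generic point of $C$ both $Z$ and $C$ are smooth, and $f$ is a weighted blow-up along $C$ with weight $(1,a,b,\ldots,b)$, where $a\mid b$ and $b$ occurs $r$ times. In case {\rm(b)}, and by convention when $r=0$, we have $b=a$.
\item If $\cI=f_*\cO_X(-bE)$, then $X=\Proj\bigoplus_{m\ge0}\cI^{(m)}$, where $\cI^{(m)}$ is the $m$-th symbolic power.
\end{enumerate}
\end{theorem}

Both theorems rest on the next one, which has no hypothesis on the singularities. Its first assertion is the Ionescu--Wi\'sniewski inequality for exceptional divisors.

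\begin{theorem}\label{fibre}
Let $f:X\to Z$ be a birational Fano-Mori contraction and $E$ an exceptional prime divisor. Let $F$ be an irreducible component of a general fibre of $E\to f(E)$, and $d=\dim F$. Then $l(f)\le d$. If $l(f)>d-1$, the normalization of $F$ is $\PP(1,1,c,\ldots,c)$ for some $c\ge1$, and $l(f)\le d-1+1/c$.
\end{theorem}

Since there is nothing to slice with, we study the exceptional divisor directly. Its conormal sheaf contributes a big \emph{integral} divisor to the adjunction formula (Lemma \ref{adjunction}), and this determines its normalization (Section \ref{polarized}). We then recover $f$ from the graded ring of the valuation.

Section \ref{polarized} uses several ideas from elsewhere. The passage to a terminal Fano variety, and the breaking of free curves of higher genus at many points, are as in \cite{FJLR,JLR1,JLR2}; see also \cite{JLR3}. Families of curves in subvarieties are bounded by means of the Fujita invariant, as in \cite{LRT}. Adjunction on the leaves of a foliation is taken from \cite{AD13}. Compared with \cite{FJLR}, the additional difficulty is that the rational curves obtained may all pass through one singular point. In that case they destabilize the tangent sheaf, and we argue by induction on the leaves.

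\section{Contractions}

Varieties are quasi-projective over $\C$, and we use the terminology of \cite{KM98}. A \emph{contraction} is a projective surjective morphism of normal varieties with connected fibres. We write $V^\nu$ for the normalization of $V$, and often denote a divisor and its pull-backs by the same letter.

By \cite{BCHM}, every normal variety $X$ has a \emph{terminal model}: a projective birational morphism $\mu:X'\to X$ with $X'$ $\Q$-factorial and terminal and $K_{X'}$ $\mu$-nef. If $\Delta\ge0$ and $K_X+\Delta$ is $\Q$-Cartier, the negativity lemma gives $\mu^*(K_X+\Delta)-K_{X'}\ge0$.

A \emph{polarized variety} $(Y,H)$ is a normal projective variety with an ample $\Q$-Cartier $\Q$-divisor. We let $l(Y,H)$ be the least $H$-degree of a rational curve, or $\infty$ if there is none. We call $(Y,H)$ \emph{negative} if $K_{\tilde Y}+H$ is not pseudoeffective on one, hence any, resolution $\tilde Y$. This holds if $(K_Y+H)\cdot M^{\dim Y-1}<0$ for some ample $M$.

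We recall three results.

\begin{theorem}[{\cite[Lemma]{Ka91}}]\label{kawamata}
Let $f:X\to Z$ be a birational contraction with $X$ log terminal, and let $M$ be $f$-ample. Let $F$ be an irreducible component of the exceptional locus which is contracted to a point, and $e=\dim F$. Then $K_{F^\nu}\cdot M^{e-1}\le K_X\cdot M^{e-1}\cdot F$.
\end{theorem}

Cutting $Z$ with general hyperplanes, one obtains the same inequality when $F$ is a component of a general fibre of $E\to f(E)$, for any component $E$ of the exceptional locus.

\begin{theorem}[{\cite[Theorem 0.1]{CMS02}}]\label{cms}
Let $Y$ be a normal projective variety of dimension $d$. Suppose that an irreducible component of the space of rational curves on $Y$ is proper, and that any two points of $Y$ lie on one of its members. Then $Y\cong\PP^d$.
\end{theorem}

\begin{theorem}[{\cite[(1.1)]{Fu89}, \cite[\S5]{Fu90}}]\label{fujita}
Let $M$ be a nef and big Cartier divisor on a projective variety $Y$ of dimension $d$. Then $h^0(M)\le M^d+d$, and if equality holds then $M$ is globally generated. If moreover $M$ is ample, it embeds $Y$ as $\PP^d$, a quadric, a rational normal scroll (possibly a cone), or the Veronese surface or a cone over it.
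\end{theorem}

\begin{Lemma}\label{adjunction}
Let $f:X\to Z$ be a birational Fano-Mori contraction and $E$ a prime divisor contracted to a point. Put $H=-K_X|_{E^\nu}$, and fix a rational function $\varphi$ of order one along $E$. Then $E^\nu$ carries a big integral Weil divisor $A$ and a $\Q$-divisor $\Theta\ge0$ such that:
\begin{enumerate}
\item $K_{E^\nu}+A+\Theta+H\sim_\Q0$;
\item $\Theta$ is integral if $K_X$ is Cartier in codimension two;
\item if $E+E'$ is a reduced $\Q$-Cartier divisor, then
$$A+\Theta=\Diff_{E^\nu}(E')+(\dv\varphi-E-E')|_{E^\nu}.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $Z$ is affine. Let $\mu:X'\to X$ be a terminal model and $\Xi=\mu^*K_X-K_{X'}\ge0$. Let $G$ be the strict transform of $E$ and $\rho:G^\nu\to E^\nu$ the induced map. As $X'$ is smooth in codimension two, $(K_{X'}+G)|_{G^\nu}=K_{G^\nu}+\mathfrak c$ with $\mathfrak c$ effective and integral. For the same reason $A'=(\dv\varphi-G)|_{G^\nu}$ is integral. Set
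$$A=\rho_*A',\qquad \Theta=\rho_*(\mathfrak c+\Xi|_{G^\nu}).$$
Then (1) and (2) are clear. Assertion (3) follows from
$$\Diff_{E^\nu}(E')=\rho_*\big(\mathfrak c+(\mu^*(K_X+E+E')-K_{X'}-G)|_{G^\nu}\big).$$

Let $M$ be ample on $X'$. Since $X'$ is birational over an affine variety, $-M\sim mG+G'$, where $m\ge0$ and $G'\ge0$ does not contain $G$. Hence $mA'\sim_\Q(M+G')|_{G^\nu}$ is big. So $A'$ and $A$ are big.
\end{proof}

The next two lemmata concern rational curves which do not degenerate. Recall that the normalized universal family over a proper family of irreducible and reduced rational curves is a $\PP^1$-bundle \cite[II.2.12]{Ko96}.

\begin{Lemma}\label{cone}
Let $p:U\to T$ be a $\PP^1$-bundle over a projective variety, with a section $\sigma$, and put $\xi=\sigma-p^*(\sigma|_\sigma)$. Let $\pi:U\to Y$ be a morphism to a projective variety which contracts $\sigma$ to a point. Assume that $\pi$ maps the fibres of $p$ birationally onto curves $C$, each curve arising from finitely many fibres. Then:
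\begin{enumerate}
\item $T_{U/T}\cong\cO_U(\xi+\sigma)$, and $\pi^*M\equiv(M\cdot C)\xi$ for every $\Q$-Cartier divisor $M$ on $Y$;
\item every curve contracted by $\pi$ lies in $\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), compare the degrees on a fibre and the restrictions to $\sigma$. Suppose that a curve $\Gamma\not\subset\sigma$ is contracted. The ruled surface over $p(\Gamma)^\nu$ has two-dimensional image, and two distinct curves on it are contracted. This contradicts the Hodge index theorem, since the surface has Picard number two.
\end{proof}

The following is a variant of the degeneration results in \cite[\S3]{HN13}.

\begin{Lemma}\label{bundle}
Let $\psi:Q\to S$ be a contraction onto a smooth projective curve with general fibre $\PP^m$, and let $\ell$ be a line in a general fibre. Suppose that a $\psi$-ample $\Q$-divisor $H$ has degree greater than $\frac12H\cdot\ell$ on every rational curve in a fibre. Then $\psi$ is a $\PP^m$-bundle.
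\end{Lemma}

\begin{proof}
By Tsen's theorem $\psi$ has a section $s$. Let $T$ be the normalized closure, in the relative Chow variety, of the family of lines in general fibres which meet $s(S)$. By hypothesis all its members are irreducible and reduced. We obtain a $\PP^1$-bundle $p:U\to T$ and a birational morphism $\pi:U\to Q$. The rational section of $p$ defined by $s$ has closure finite over $T$, so it is a section $\sigma$.

Define $\xi$ as in Lemma \ref{cone}. That lemma shows that $\pi^*H\equiv(H\cdot\ell)\xi$ over $S$, and that the Cartier divisor $\xi$ is nef and big on each component of each fibre $U_t$, $t\in S$. For general $t$, hence for all $t$, we have $\xi^m\cdot U_t=1$ and $h^0(U_t,\xi)\ge m+1$. So $U_t$ is irreducible and generically reduced. It is reduced, being a Cartier divisor on a normal variety.

By Theorem \ref{fujita}, $\xi|_{U_t}$ is globally generated and $h^0(U_t,\xi)=m+1$. Therefore $\xi$ defines a birational morphism from $U$ to a $\PP^m$-bundle over $S$. It contracts the same curves as $\pi$, so this bundle is $Q$.
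\end{proof}

We also need an adjunction formula for foliations. The pair $(F,\Delta)$ below is the log leaf of Araujo and Druel \cite{AD13}; what matters to us is that $\lfloor\Delta\rfloor\ne0$.

\begin{Lemma}\label{leaf}
Let $Y$ be a normal $\Q$-factorial projective variety of dimension $d$ and Picard number one. Let $\cF\subset T_Y$ be a foliation of rank $m$, $0<m<d$, with algebraic leaves. Let $F$ be the normalized closure of a general leaf. Then $K_\cF|_F\sim_\Q K_F+\Delta$, where $\Delta\ge0$ and $\lfloor\Delta\rfloor\neq0$.
\end{Lemma}

\begin{proof}
Let $\psi:P\to W$ be the normalized family of leaves. The natural map $\beta:P\to Y$ is birational, and it is finite on the fibres of $\psi$. Over a dense open subset of $W$ we have $\beta^*K_\cF=K_{P/W}+\sum c_GG$, where $G$ runs through the $\beta$-exceptional divisors dominating $W$. At least one such $G$ exists. Indeed, for $D$ ample on $W$, the divisor $\beta^*\beta_*\psi^*D$ is ample on $F$, while $\psi^*D$ is trivial on $F$. It is thus enough to show that every $c_G$ is at least $1$.

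Suppose $c_G<1$. Near a general point of $\beta(G)$, replace $Y$ by the index one cover of $K_\cF$, and $P$ by the corresponding normalization. This multiplies $1-c_G$ by a ramification index. So we may assume that $\det\cF$ has a generator $\theta$, and that $c=c_G$ is an integer $\le0$.

At a general point of $G$ choose coordinates $(w,\phi_1,\ldots,\phi_{m-1},t)$ such that $w$ comes from $W$, the $\phi_i$ are regular functions on $Y$, and $G=\{t=0\}$. This is possible because $\beta$ is finite on the fibres of $G\to W$. Contracting $\theta$ with $d\phi_1\wedge\dots\wedge d\phi_{m-1}$ gives a regular vector field $\partial$ on $Y$. In our coordinates $\partial=ut^c\partial_t$, with $u$ a unit. The function $\tau=\int_0^tu^{-1}t^{-c}\,dt$ is holomorphic, and
$$\beta(w,\phi,t)=\exp(\tau\partial)\big(\beta(w,\phi,0)\big),$$
because both sides solve the same initial value problem in $t$. The right-hand side has rank at most $\dim\beta(G)+1<d$. This is impossible, as $\beta$ is birational.
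\end{proof}

\section{Weighted blow-ups}

\begin{Definition}
Let $C=\{x_1=\dots=x_k=0\}$ be a smooth subvariety of codimension $k$ in a smooth variety $Z$, and let $a_1,\ldots,a_k$ be positive integers. Let $J_m$ be the ideal generated by the monomials $\prod x_i^{s_i}$ with $\sum a_is_i\ge m$. The \emph{weighted blow-up} along $C$ with weight $(a_1,\ldots,a_k)$ is $\Proj\bigoplus_{m\ge0}J_m\to Z$.
\end{Definition}

We write $\PP^d_c$ for the $d$-dimensional space $\PP(1,1,c,\ldots,c)$, with $c=1$ if $d=1$. Its class group is generated by $\cO(1)$, and we measure the degree of a divisor in this unit. Its anticanonical class has degree $(d-1)c+2$. The sheaf $\cO(c)$ embeds it as $\PP^d$ or as a cone over a rational normal curve. So through every point there is a \emph{line} $\ell$, with $\cO(1)\cdot\ell=1/c$.

\begin{Lemma}\label{model}
Let $n\ge3$, and let $f:X\to Z$ be the weighted blow-up of a smooth point with weight $(1,a,b,\ldots,b)$, where $b=ac$. Let $E$ be the exceptional divisor and $\lambda=n-2+1/c$. Then $E\cong\PP_c^{n-1}$, the divisor $bE$ is Cartier, and
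$$K_X=f^*K_Z+\lambda bE,\qquad -K_X\cdot\ell=l(f)=\lambda,\qquad(-K_X)^{n-1}\cdot E=c\lambda^{n-1}.$$
Along $E$ the variety $X$ is canonical, and it is not terminal if $a>1$.
\end{Lemma}

\begin{proof}
We have $E=\PP(1,a,b,\ldots,b)\cong\PP^{n-1}_c$, and $-bE$ is Cartier with restriction $\cO(c)$. The discrepancy of $E$ is $a+(n-2)b=\lambda b$, and the formulas follow. The singular charts have types $\frac1a(-1,1,0,\ldots,0)$ and $\frac1b(-1,-a,1,0,\ldots,0)$. Both contain the weights $1$ and $-1$, so they are canonical by the Reid--Tai criterion. If $a>1$, the first is singular in codimension two.
\end{proof}

Weighted blow-ups can be recognized from a graded ring.

\begin{Lemma}\label{graded}
Let $f:X\to Z$ be a birational contraction and $E$ a prime exceptional divisor such that $-E$ is $\Q$-Cartier and $f$-ample. Let $\eta$ be the generic point of $C=f(E)$, and put $k=\codim_Z C$ and $I_m=f_*\cO_X(-mE)$. Suppose that
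$$\gr_E=\bigoplus_{m\ge0}(I_m/I_{m+1})_\eta$$
is a polynomial ring over $\C(C)$ in variables of degrees $a_1,\ldots,a_k$. Then $Z$ is smooth at $\eta$. Near $\eta$ we have $I_m=J_m$ for suitable coordinates, and $f$ is the weighted blow-up along $C$ with weight $(a_1,\ldots,a_k)$.
\end{Lemma}

\begin{proof}
Work in $(\cO_{Z,\eta},\mathfrak m)$. Lift the variables to elements $x_i$, and define $J_m\subset I_m$ by means of the $x_i$. Then $I_m=J_m+I_{m'}$ for all $m'>m$. The algebra $\bigoplus I_m$ is finitely generated, so $I_{m'}\subset\mathfrak m^{m+1}\subset\mathfrak mI_m$ for $m'\gg0$. By Nakayama's lemma $I_m=J_m$. For $m=1$ this says that the $x_i$ are a regular system of parameters. By finite generation the equalities $I_m=J_m$ hold on one neighbourhood of $\eta$. Finally, $X=\Proj\bigoplus I_m$.
\end{proof}

\begin{example}\label{sharp}
Let $n\ge3$.

(1) The blow-up of a smooth curve in a smooth $n$-fold has length $n-2$, and so has the blow-up of an ordinary double point.

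(2) Let $\C^*$ act on $\A^{n-1}\times\A^2$ with weights $(k,\ldots,k;-1,-1)$, where $k\ge3$. Let $X$ be the quotient of $(\A^{n-1}\setminus0)\times\A^2$; it is log terminal. Its map to the affine quotient is a small contraction of a $\PP^{n-2}$, of length $n-1-2/k>n-2$ (compare \cite{FS20}).

(3) In the lattice $\Z^n+\Z\cdot\frac12(1,1,0,\ldots,0)$, subdivide the positive orthant at $(\frac12,\frac32,3,\ldots,3)$. The exceptional divisor $E$ has discrepancy $3(n-2)+1$, and $3E$ is Cartier. So this log terminal contraction has length at least $n-2+\frac13$, yet $E$ is contracted to a singular point. Hence Theorem \ref{main} needs an assumption such as (a) or (b).
\end{example}

\section{Polarized varieties of high length}\label{polarized}

The aim of this section is Corollary \ref{pairs}, which identifies the varieties in Lemma \ref{adjunction}. The induction runs on the following auxiliary statement.

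\begin{theorem}\label{aux}
Let $(Y,H)$ be a negative polarized variety of dimension $d\ge1$ with $l(Y,H)>d-1$. Then one of the following holds.
\begin{itemize}
\item[(a)] $Y\cong\PP^d$.
\item[(b)] $Y$ is $\Q$-factorial of Picard number one, $-(K_Y+H)$ is ample, and $Y_{\rm reg}$ contains a complete rational curve $C$ with $-K_Y\cdot C=d$.
\item[(c)] $Y\cong\PP(1,1,1,2,\ldots,2)$, $d\ge3$, and $-(K_Y+H)$ is ample.
\item[(d)] $d\ge2$, and a terminal model $Y'$ of $Y$ is a $\PP^{d-1}$-bundle over a smooth curve, with $H\cdot\ell<d$ for the lines $\ell$ in the fibres.
\end{itemize}
\end{theorem}

We do not analyse (b) further, because it never occurs for an exceptional divisor. In case (c) we have $-K_Y=\cO(2d-1)$, and $Y$ contains lines $\ell$ with $\cO(1)\cdot\ell=\frac12$.

We first derive two corollaries. In dimension $d$ they use the theorem only in dimension $d$.

\begin{Corollary}\label{bound}
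If $(Y,H)$ is negative of dimension $d$, then $l(Y,H)<d+1$. If moreover $l(Y,H)\ge d$, then $Y\cong\PP^d$.
\end{Corollary}

\begin{proof}
We may assume $l(Y,H)>d-1$. In case (a) a line has $H$-degree less than $d+1$. In the other cases there is a rational curve of $H$-degree less than $d$.
\end{proof}

Corollary \ref{bound} is essentially contained in \cite{JLR2,FJLR}.

\begin{Corollary}\label{pairs}
Let $(Y,H)$ be a polarized variety of dimension $d$ with $l(Y,H)>d-1$. Assume that $K_Y+A+\Theta+H\sim_\Q0$, where $\Theta\ge0$ and $A$ is an integral Weil divisor which is $\Q$-linearly equivalent to a non-zero effective $\Q$-divisor.
\begin{enumerate}
\item Either $Y\cong\PP^d$, or we are in case {\rm(d)} and the base curve is $\PP^1$.
\item If $A$ is big, then $Y\cong\PP^d_c$ for some $c$, with $\deg A=1$ and $\deg\Theta<1$. Moreover $H\cdot\ell=d-1+(1-\deg\Theta)/c$.
\end{enumerate}
\end{Corollary}

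\begin{proof}
The pair $(Y,H)$ is negative. In case (b) we have $A\cdot C\ge1$, so $H\cdot C\le d-1$. In case (c) we have $A\cdot\ell\ge\frac12$, so $H\cdot\ell\le d-1$. Both are impossible.

In case (d) write $Y'=\PP(\cE)$ over a curve of genus $g$, with tautological class $\xi$ and fibre $\Phi$. Let $\mu_+$ and $\mu_-$ be the largest and the smallest slope of $\cE$. We have $-K_{Y'}\sim_\Q H+\Delta'$ with $\Delta'\ge0$. Write
$$H\equiv h\xi+\gamma\Phi,\qquad \Delta'\equiv(d-h)\xi+\gamma'\Phi,\qquad d-1<h<d.$$
Nefness of $H$ gives $\gamma\ge-h\mu_-$, and effectivity of $\Delta'$ gives $\gamma'\ge-(d-h)\mu_+$. Since $\deg\cE\ge\mu_++(d-1)\mu_-$,
$$2-2g=\deg\cE+\gamma+\gamma'\ge(h-d+1)(\mu_+-\mu_-)\ge0 .$$
If $g=1$, then $\mu_+=\mu_-$ and $\gamma=-h\mu_-$, so that $H^d=0$. Hence $g=0$, which proves (1).

Suppose that $A$ is big and that we are in case (d). If $Y'\to Y$ contracted no divisor, the strict transform of $A$ would be big. It would have degree at least $1$ on $\ell$, giving $H\cdot\ell\le d-1$. So a divisor is contracted. Then, up to a twist, $\cE=\cO^{d-1}\oplus\cO(c)$, and $Y\cong\PP^d_c$. In case (a) the same holds with $c=1$.

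Finally, $H\cdot\ell>d-1$ means $\deg H>(d-1)c$, that is, $\deg A+\deg\Theta<2$. This gives (2).
\end{proof}

\medskip
In the next two propositions we assume Theorem \ref{aux}, and hence its corollaries, in dimension less than $d$. We work in the following setting.
\begin{itemize}
\item[$(\star)$] $Y$ is a $\Q$-factorial terminal Fano variety of Picard number one and dimension $d\ge3$. With $H=-K_Y$ we have $l(Y,H)>d-1$.
\end{itemize}
Degrees of curves are taken with respect to $H$. As $d+1\le2(d-1)$, an effective cycle of rational curves of degree at most $d+1$ is irreducible and reduced. Recall also that log terminal Fano varieties are rationally connected \cite{Zh06}.

\begin{Proposition}\label{vertex}
Assume $(\star)$, and that $Y_{\rm reg}$ contains no complete rational curve of degree at most $d+1$. Then there are a point $y\in Y$ and a number $\delta<d$ such that the rational curves of degree $\delta$ through $y$ cover $Y$.
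\end{Proposition}

\begin{proof}
Fix $\iota>0$ with $\iota H$ Cartier. Fix a rational number $t<1$ with $t\ge d/(d+1)$ and $t\,l(Y,H)\ge d-1$.

\smallskip
\emph{Step 1: no subvariety $V\subsetneq Y$ of positive dimension has $(V^\nu,tH)$ negative.}
Otherwise Corollary \ref{bound} gives $V^\nu\cong\PP^{d-1}$, with lines of degree less than $d/t\le d+1$. Since $\dim\operatorname{Sing}Y\le d-3$, a general line maps into $Y_{\rm reg}$. This contradicts the hypothesis.

\smallskip
\emph{Step 2: free curves of fixed genus} (compare \cite{JLR1}).
Suppose that $T_Y$ has a torsion free quotient of rank $p>0$ and non-positive degree. Then $p<d$, and $\Omega^{[p]}_Y$ contains a reflexive sheaf of rank one which is ample or torsion. The first case contradicts Bogomolov--Sommese vanishing \cite[Theorem 7.2]{GKKP}. In the second case the associated cyclic cover is a log terminal Fano variety with a non-zero reflexive $p$-form, against \cite[Theorem 5.1]{GKKP}. By the Mehta--Ramanathan theorem, $T_Y|_B$ is therefore ample for a general complete intersection curve $B\subset Y_{\rm reg}$ of large degree. We may assume that its genus $g$ is positive.

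Put $j=\iota dg+1$ and choose distinct points $b_1,\ldots,b_j\in B$. We claim that there are morphisms $s:B\to Y_{\rm reg}$ of arbitrarily large degree $D$ with
\begin{equation}\label{h1}
H^1\big(B,s^*T_Y(-2b_1-\dots-2b_j)\big)=0 .
\end{equation}
Spread the data out over a finitely generated ring, and reduce to a finite field over which $T_Y|_B$ is still ample. Compose the inclusion of $B$ with a power of Frobenius, of degree $q$. Every line bundle quotient of the pulled-back tangent bundle has degree at least $\varepsilon q$, with $\varepsilon>0$ fixed. By Serre duality \eqref{h1} holds for $q\gg0$. The relative Hom scheme is then smooth over the base at this morphism. So the open subset where \eqref{h1} holds has complex points of the same degree, and the claim follows.

Fix such an $s$ with
\begin{equation}\label{large}
(1-t)D>j(d+1)+(d+2)g .
\end{equation}
The scheme $\Hom(B,Y)$ is smooth at $s$, of dimension $D+d(1-g)$.

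\smallskip
\emph{Step 3: a degeneration.}
For $i\le j$ choose a rational function $\phi_i$ on $Y$ which is regular at $s(b_i)$ and has non-zero differential there. For $s'$ near $s$, let $u_i(s')\in\C$ be the derivative of $\phi_i\circ s'$ at $b_i$ with respect to a fixed local parameter. By \eqref{h1}, the map $s'\mapsto(s'(b_i),u_i(s'))_{i\le j}$ is smooth at $s$. The kernel of its differential has dimension
$$N=D+d(1-g)-j(d+1).$$
Embed $Y$ in some $\PP^\kappa$. Choose successively further distinct points $b_{j+1},\ldots,b_{j+N}$, and hyperplanes through the points $s(b_i)$, so that each condition of tangency to a hyperplane lowers the dimension of this kernel by one.

Consider the variety of tuples $(s',\Lambda_{j+1},\ldots,\Lambda_{j+N})$, where $s'$ is near $s$ and $\Lambda_i$ is a hyperplane containing $s'(b_i)$. It maps to
$$(Y\times\PP^1)^j\times(\check\PP^\kappa)^N$$
by means of $(s'(b_i),u_i(s'))$ and the $\Lambda_i$. Source and target have the same dimension, and by construction some fibre has an isolated point. So the map is dominant.

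Let $k_0\subset\C$ be a countable algebraically closed field over which all these data are defined, together with a resolution $\tilde Y\to Y$ that is an isomorphism over $Y_{\rm reg}$. We write $\td$ for the transcendence degree over $k_0$ of the field of definition of a complex point. Choose $(x_1,\ldots,x_j,\Lambda_{j+1},\ldots,\Lambda_{j+N})$ generic over $k_0$. By dominance there is a family of tuples over a punctured smooth curve $T\setminus\{0\}$ whose image tends to $((x_i,\infty)_i,(\Lambda_i)_i)$.

This family gives a rational map $B\times T\dashrightarrow Y$. Let $s_0:B\to Y$ be its restriction to $B\times\{0\}$, let $D'$ be the degree of $s_0$, and put $y_i=s_0(b_i)$. For $i\le j$ the rational map is undefined at $(b_i,0)$, because $\phi_i$ is regular at $x_i$ and $u_i$ tends to $\infty$. Resolving it there, we obtain a connected cycle $C_i$ of rational curves which contains $x_i$ and $y_i$. Let $\delta_i>0$ be its degree. Let $e$ be the number of indices $i>j$ for which the map is undefined at $(b_i,0)$. Rational curves have degree greater than $2$, so
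\begin{equation}\label{degrees}
D\ge D'+\sum_{i\le j}\delta_i+2e .
\end{equation}

For the other $N-e$ indices $i>j$ we have $y_i\in\Lambda_i$. For $i\le j$ put $q_i=\td(x_i,y_i)-\td(y_i)\le d$. Adjoining to $k_0$ first $s_0$, and then the $x_i$ and the $\Lambda_i$, we get
$$jd+N\kappa\le\td(s_0)+\sum_{i\le j}q_i+N\kappa-(N-e).$$
In other words,
\begin{equation}\label{lower}
\td(s_0)\ge D+d(1-g)-j-e-\sum_{i\le j}q_i .
\end{equation}

\smallskip
\emph{Step 4: an upper bound for $\td(s_0)$.}
Let $\mathcal V\subset B\times Y$ be the smallest closed subset defined over $k_0$ which contains the graph of $s_0$. It is irreducible. Let $\mathcal W\to\mathcal V$ be a resolution over $k_0$, with $\mathcal W=B\times\tilde Y$ if $\mathcal V=B\times Y$. Then $s_0$ lifts to a section $\tilde s$ of $\mathcal W\to B$; call its normal bundle $\mathcal N$.

The closure over $k_0$ of $\tilde s$ in the space of sections has dimension $\td(s_0)$, and its members cover a dense subset of $\mathcal W$. By generic smoothness, its tangent space at $\tilde s$ generates a subsheaf $\mathcal G\subset\mathcal N$ of full rank. As $\mathcal G$ contains a trivial subsheaf of full rank,
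\begin{equation}\label{upper}
\td(s_0)\le h^0(\mathcal G)\le\deg\mathcal G+d .
\end{equation}

Suppose that $\mathcal V\ne B\times Y$. By Step 1, $K_{\mathcal W}+tH$ is pseudoeffective on the general fibre over $B$. By \cite[Theorem 1.2]{BCHM} it has a minimal model over $B$. This model is minimal in the absolute sense, by the cone theorem and because $g>0$. So $K_{\mathcal W}+tH$ is pseudoeffective, and it has non-negative degree on $\tilde s$. Hence $\deg\mathcal N\le tD'+2g-2$. With \eqref{upper}, \eqref{degrees} and $2t\ge1$ we obtain $\td(s_0)\le tD-e+2g+d$. This contradicts \eqref{lower} and \eqref{large}.

Thus $\mathcal W=B\times\tilde Y$, and
$$\deg\mathcal N=D'-\deg\tilde s^*(K_{\tilde Y}-K_Y).$$
Suppose that $y_i$ is singular. Then $\tilde s(b_i)$ lies on an exceptional divisor. Its discrepancy is at least $1/\iota$, so $b_i$ contributes at least $1/\iota$ to the last degree. This divisor is defined over $k_0$, so the sections generating $\mathcal G$ are tangent to it at $b_i$. Therefore $\mathcal G\neq\mathcal N$ at $b_i$.

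Put $\epsilon_i=1+1/\iota$ if $y_i$ is singular, and $\epsilon_i=0$ otherwise. We have shown that $\deg\mathcal G\le D'-\sum_{i\le j}\epsilon_i$. Together with \eqref{degrees}, \eqref{lower} and \eqref{upper}, this yields
$$\sum_{i\le j}(\delta_i+\epsilon_i-q_i-1)\le dg .$$
The summands lie in $\frac1\iota\Z$ and $j>\iota dg$. So for some $i\le j$
\begin{equation}\label{key}
\delta_i+\epsilon_i\le q_i+1 .
\end{equation}

\smallskip
\emph{Step 5: conclusion.}
Fix this $i$ and drop the index. Since $\delta\le d+1$, the cycle $C$ is an irreducible and reduced rational curve. Since $q>0$, we have $x\ne y$.

Suppose that $y$ is a smooth point. Let $\gamma:\PP^1\to\tilde Y$ normalize the strict transform of $C$, with $\gamma(0)=y$ and $\gamma(\infty)=x$. Consider the tangent space at $\gamma$ to the closure of $\gamma$ over $k_0$ in $\Hom(\PP^1,\tilde Y)$. By generic smoothness, its images in $T_x$, in $T_y$ and in $T_x\oplus T_y$ have dimensions $d$, $\td(y)$ and $\td(x,y)$. Hence $\gamma^*T_{\tilde Y}$ is globally generated and has at least $q$ positive summands. One of them has degree at least $2$, so
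$$-K_{\tilde Y}\cdot\gamma\ge q+1\ge\delta=-K_Y\cdot C.$$
As $Y$ is terminal, $\gamma$ meets no exceptional divisor. So $C\subset Y_{\rm reg}$, against the hypothesis.

Therefore $y$ is singular, and \eqref{key} gives $d-1<\delta<q\le d$. So $\delta<d$, and $x$ is generic over $k_0(y)$. The union of the rational curves of degree $\delta$ through $y$ is closed, is defined over $\overline{k_0(y)}$, and contains $x$. Hence it is $Y$.
\end{proof}

\begin{Proposition}\label{veronese}
Assume $(\star)$, and that the rational curves of some degree $\delta<d$ through a point $y$ cover $Y$. Then $Y\cong\PP(1,1,1,2,\ldots,2)$.
\end{Proposition}

\begin{proof}
Take a proper irreducible covering family of such curves $C$. In its normalized universal family, choose a component of the preimage of $y$ which dominates the base, and let $T$ be its normalization. After base change to $T$ we have $p:U\to T$, $\sigma$, $\xi$ and a surjective $\pi:U\to Y$ as in Lemma \ref{cone}. The map $\pi$ is finite over $Y\setminus\{y\}$. A general point of $T$ is determined by a curve $C$ together with a point of $C^\nu$ over $y$. Put $L=H/\delta$, so that $\pi^*L\equiv\xi$.

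\smallskip
\emph{Step 1: a foliation.}
Measure slopes in units of $L$. The slope of $T_Y$ is $\delta/d<1$. Let $\cF\subsetneq T_Y$ be the term of the Harder--Narasimhan filtration which collects the slopes $\ge1$.

Let $B$ be a general complete intersection curve of large degree, and $\Gamma$ a normalized component of $\pi^{-1}(B)$. Then $\Gamma$ avoids $\sigma$, so $T_{U/T}|_\Gamma$ has degree $L\cdot\Gamma$. All slopes of $\pi^*(T_Y/\cF)|_\Gamma$ are smaller, so $d\pi$ maps $T_{U/T}|_\Gamma$ into $\pi^*\cF$. Thus $\cF\ne0$, and the general curve $C$ is tangent to $\cF$.

The bracket $\bigwedge^2\cF\to T_Y/\cF$ vanishes by comparison of slopes, and $\cF|_B$ is ample. Hence $\cF$ is a foliation with algebraic leaves (\cite{BM16}, \cite[Theorem 1]{KST07}). If $m$ is its rank, then $-K_\cF\equiv hL$ with $h\ge m$.

\smallskip
\emph{Step 2: the normalized closure $F$ of a general leaf is $\PP^m$, and the general curves $C$ are lines in it.}
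Put $H_F=-K_\cF|_F$. Then
$$l(F,H_F)>m(d-1)/d>m-1.$$
By Lemma \ref{leaf}, Corollary \ref{pairs}(1) applies to $(F,H_F)$ with $A=\lfloor\Delta\rfloor$. A subfamily of $T$ covers the closure of the leaf. After normalization it lifts to $F$, and its section $\sigma$ is still contracted. So $F$ has Picard number one, by Lemma \ref{cone}(1).

Hence $F$ is either $\PP^m$, or the image of a $\PP^{m-1}$-bundle over $\PP^1$ under the contraction of its second extremal ray. In both cases some ample Cartier divisor has degree one on a line $\ell$. So $C\equiv k\ell$ for a positive integer $k$. Comparing $H$-degrees gives $k<d/(d-1)$, so $k=1$. Then $H_F\cdot\ell=h\ge m$, which excludes case (d) of Theorem \ref{aux}.

\smallskip
\emph{Step 3: $\pi$ is birational.}
Let $P\to W$ be the normalized family of leaves. For general $u\in U$, the fibre of $p$ through $u$ is embedded as a line in a fibre $\PP^m$ of $P\to W$. Let $z(u)\in P$ be the point of this line given by $\sigma$. It lies over $y$. The points $\pi(u)$ and $z(u)$ determine the pointed line, hence $u$. Choose a dense open subset $Y^\circ\subset Y_{\rm reg}\setminus\{y\}$ over which $P\to Y$ is an isomorphism, $\pi$ is finite and \'etale, $z$ is a morphism, and all these assertions hold.

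Let $\gamma:\PP^1\to Y$ be a morphism whose image meets $Y^\circ$. Let $Q\to\PP^1$ be the normalized main component of the pull-back of $P\to W$. By Lemma \ref{bundle}, $Q=\PP(\bigoplus\cO(a_i))$, where we may assume $\min a_i=0$. The divisor $H$ is nef on $Q$ and ample on the fibres. So a curve of $H$-degree zero is contracted by the tautological linear system. This system embeds each fibre, so such a curve is a section.

Now let $\Gamma$ be a component of $U\times_Y\gamma^{-1}(Y^\circ)$. The map $z$ sends $\Gamma$ to a curve in $Q$ lying over $y$, hence to a section. So, for $u\in\Gamma$, the point $z(u)$ depends only on the image of $u$ in $\PP^1$. The same is then true of $u$. We conclude that the covering $\pi$ splits completely over $\gamma$.

Suppose that $\deg\pi>1$. A resolution $\tilde Y$ of $Y$ is rationally connected, hence simply connected. So its normalization in $\C(U)$ is branched along a divisor. A general member of a suitable family of very free rational curves meets this divisor, and does so transversally at general points \cite[II.3.5, II.3.7, IV.3.9]{Ko96}. The covering is ramified over such a curve, a contradiction.

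\smallskip
\emph{Step 4: identification of $Y$.}
By Zariski's main theorem $\pi^{-1}(y)=\sigma$, and $\pi$ is an isomorphism elsewhere. As $Y$ has rational singularities, $R^1\pi_*\cO_U=0$. Since $\xi|_\sigma$ is trivial, the exponential sequence shows that $\xi$ is trivial on an analytic neighbourhood of $\sigma$. So $\xi$ descends to an ample Cartier divisor $M$ with $-K_Y\equiv\delta M$.

By Kawamata--Viehweg vanishing, $\chi(kM)=0$ for $k=-1,\ldots,-(d-1)$, and $\chi(\cO_Y)=1$. Hence
$$\chi(kM)=\binom{k+d-1}{d-1}\Big(1+\frac{kM^d}{d}\Big),\qquad h^0(M)=M^d+d .$$
We apply Theorem \ref{fujita}. Projective space and quadrics are excluded, because $\delta\notin\Z$. Any other $\Q$-factorial scroll of Picard number one is a cone over a rational normal curve. It is singular in codimension two, hence not terminal. Only the cone over the Veronese surface remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aux}]
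We use induction on $d$, the case $d=1$ being clear. Let $Y'\to Y$ be a terminal model. The divisor $K_{Y'}+H$ is not nef, so it is negative on an extremal ray $R$. Since $K_{Y'}$ is nef over $Y$, we have $H\cdot R>0$. Thus every rational curve $C$ in $R$ satisfies
$$-K_{Y'}\cdot C>H\cdot C>d-1 .$$
Let $g$ be the contraction of $R$; then $l(g)>d-1$.

Suppose that $g$ is birational. Let $E$ be a component of the exceptional locus, $F$ a component of a general fibre of $E\to g(E)$, and $e=\dim F$. If $E$ is a divisor, cut the target with general hyperplanes until $F$ becomes a divisor contracted to a point. Lemma \ref{adjunction} and Corollary \ref{pairs}(2) then give $l(g)\le e\le d-1$. If $E$ is not a divisor, then $(F^\nu,-tK_{Y'})$ is negative for $0<t<1$, by Theorem \ref{kawamata}. Corollary \ref{bound} gives $l(g)\le e+1\le d-1$. Both cases are impossible.

So $g$ is of fibre type. Let $F$ be a general fibre; the pair $(F,H)$ is negative. If $\dim F<d$, Corollary \ref{bound} gives $F\cong\PP^{d-1}$ and $H\cdot\ell<d\le2(d-1)$. By Lemma \ref{bundle} we are in case (d).

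Otherwise $Y'=Y$ is a $\Q$-factorial terminal Fano variety of Picard number one, and $-(K_Y+H)$ is ample. If $d=2$ it is $\PP^2$. If $d\ge3$, then $(Y,-K_Y)$ satisfies $(\star)$. By Propositions \ref{vertex} and \ref{veronese}, either (c) holds or $Y_{\rm reg}$ contains a rational curve $C$ with $-K_Y\cdot C\in\{d,d+1\}$. The value $d$ is case (b).

For the value $d+1$, the curve $C$ lies in a proper component of the space of rational curves, of dimension at least $2d-2$. By bend-and-break only finitely many members pass through two distinct points. So any two points lie on a member, and Theorem \ref{cms} gives (a).
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{fibre}]
We may assume $l(f)>d-1$. Cut $Z$ with $\dim f(E)$ general hyperplanes. The preimage of the intersection is normal, and its canonical class is numerically equivalent to $K_X$ over $Z$. On it, $F$ is a divisor contracted to a point. Since $l(F^\nu,-K_X)\ge l(f)$, the theorem follows from Lemma \ref{adjunction} and Corollary \ref{pairs}(2).
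\end{proof}

The following is the local form of Theorems \ref{n-2} and \ref{main}.

\begin{Proposition}\label{local}
Let $f:X\to Z$ be a birational Fano-Mori contraction, with $n=\dim X\ge2$ and $l(f)>n-2$. Suppose that the exceptional locus is a reduced divisor $E$ contracted to a point $p$, and that $-E$ is $\Q$-Cartier and $f$-ample. Assume that $K_X$ is Cartier in codimension two, or that $l(f)\ge n-1$.

Then $E$ is irreducible, and $\gr_E$ is a polynomial ring in $n$ variables of degrees $(1,a,ac,\ldots,ac)$. If $l(f)\ge n-1$, then $c=1$. In particular $p$ is smooth and $f$ is the weighted blow-up with this weight.
\end{Proposition}

\begin{proof}
Let $E_1$ be a component of $E$, and take $\varphi$, $A$ and $\Theta$ as in Lemma \ref{adjunction}. By Corollary \ref{pairs}(2) we have $E_1^\nu\cong\PP^{n-1}_c$, $\deg A=1$ and $\deg\Theta<1$. If $K_X$ is Cartier in codimension two, then $\Theta$ is integral, hence zero. If $l(f)\ge n-1$, the formula for $H\cdot\ell$ gives $\Theta=0$ and $c=1$. In both cases
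\begin{equation}\label{diff}
\Diff+D=A,\qquad\text{where}\quad\Diff=\Diff_{E_1^\nu}(E-E_1),\quad D=(\dv\varphi-E)|_{E_1^\nu}.
\end{equation}
As $D$ is ample, $\deg\Diff<1$. In particular all coefficients of $\Diff$ are less than $1$.

We use inversion of adjunction \cite[Theorem 4.9]{Ko13}: $(X,E)$ is plt near $E_1$ if and only if $(E_1^\nu,\Diff)$ is klt. It shows first that $(X,E)$ is plt at the generic point of every prime divisor $P\subset E_1$. Transversally to $P$, the pair is therefore of the form
\begin{equation}\label{cyclic}
\big(\C^2_{u,v},\{v=0\}\big)\big/\tfrac1a(1,q),\qquad\gcd(a,q)=1,
\end{equation}
and $P$ has coefficient $1-1/a$ in $\Diff$ \cite[\S3.3]{Ko13}. So every non-zero coefficient is at least $\frac12$. Since $\deg\Diff<1$, it follows that $\Diff=(1-1/a)P$, for some $a\ge1$ and a prime divisor $P$ of degree one.

We may take $P=\{y_1=0\}$, where $y_1,\ldots,y_n$ are the coordinates of $\PP^{n-1}_c$. Then $(E_1^\nu,\Diff)$ is a toric klt pair, so $(X,E)$ is plt near $E_1$. Hence $E_1$ is normal and meets no other component of the connected set $E$. Thus $E=E_1\cong\PP^{n-1}_c$. After shrinking $Z$, the variety $X$ is log terminal. By \eqref{diff}, $D-\frac1aP=A-P$ is a principal divisor.

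Put $\mathcal Q_m=\cO_X(-mE)/\cO_X(-(m+1)E)$. The sheaves $\cO_X(-mE)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so $\mathcal Q_m$ is a reflexive sheaf of rank one on $E$. The maps $g\mapsto(g/\varphi^m)|_E$ are compatible with products and give isomorphisms
$$\mathcal Q_m\cong\cO_E(\lfloor mD\rfloor).$$
Indeed, it is enough to check this in codimension one, where it is immediate from the invariant monomials of \eqref{cyclic}.

By Kawamata--Viehweg vanishing, $R^1f_*\cO_X(-mE)=0$ for $m\ge0$. Therefore
$$\gr_E\cong\bigoplus_{m\ge0}H^0\big(E,\lfloor m/a\rfloor P\big)\cong\C[y_1^{1/a},y_2,\ldots,y_n],$$
where the variables have degrees $1,a,ac,\ldots,ac$. The last assertion follows from Lemma \ref{graded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{n-2}]
By Lemma \ref{model} we only have to show that (1) implies (2).

\smallskip
\emph{Step 1: $X$ is $\Q$-factorial and $f$ is extremal.}
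If $f$ is divisorial, it contracts its exceptional divisor to a point, by Theorem \ref{fibre}. Canonical singularities are Gorenstein in codimension two, so Proposition \ref{local} applies.

Suppose that $f$ is small. Let $F$ be a component of a general fibre of a component of the exceptional locus. By Theorem \ref{kawamata} and Corollary \ref{bound}, we have $\dim F=n-2$ and $F^\nu\cong\PP^{n-2}$. We adapt Mori's argument for threefolds \cite[\S2]{Mo88}.

Let $\nu:F^\nu\to X$ be the natural map. The sheaf $\omega_X$ is invertible at the generic point of $F$, so $(\nu^*\omega_X)^{**}\cong\cO(-k)$ for an integer $k$. If $\iota K_X$ is Cartier, there is a non-zero map $\cO(-\iota k)\to\nu^*\cO_X(\iota K_X)$. Hence $k\ge l(f)>n-2$, and so $H^{n-2}(\PP^{n-2},\cO(-k))\neq0$.

The cokernel of $\omega_X\to\nu_*\cO(-k)$ has support of dimension less than $n-2$, and all fibres of $f$ have dimension at most $n-2$. So $R^{n-2}f_*\omega_X$ surjects onto $H^{n-2}(\cO(-k))$. But $R^{n-2}f_*\omega_X=0$ by Grauert--Riemenschneider vanishing, because $X$ has rational singularities. Thus $f$ is not small.

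\smallskip
\emph{Step 2: a factorization.}
In general, let $X_0\to X$ be a small $\Q$-factorialization. Then $-K_{X_0}$ is nef over $Z$, and its degree on a rational curve contracted to a point of $Z$ is either $0$ or greater than $n-2$.

Suppose that $X_{i-1}$ is $\Q$-factorial and canonical, has these two properties, and that $K_{X_{i-1}}$ is not nef over $Z$. By Step 1, the contraction $X_{i-1}\to X_i$ of a negative extremal ray over $Z$ is a weighted blow-up of a smooth point $p_i$. Let $E_i$, $c_i$ and $\lambda_i$ be as in Lemma \ref{model}. For a complete curve $\Gamma\ni p_i$ with strict transform $\Gamma'$, that lemma gives
\begin{equation}\label{gain}
-K_{X_i}\cdot\Gamma\ge-K_{X_{i-1}}\cdot\Gamma'+\lambda_i .
\end{equation}
So $X_i$ inherits both properties. We obtain a sequence $X_0\to\dots\to X_s$ with $K_{X_s}$ numerically trivial over $Z$.

\smallskip
\emph{Step 3: no $p_i$ is mapped into a later divisor $E_j$.}
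Otherwise take such an $i$ and the least such $j>i$, and let $p\in E_j\subset X_{j-1}$ be the image of $p_i$. The map $X_i\to X_{j-1}$ is an isomorphism near $p_i$. So we may perform the $i$-th weighted blow-up at $p$; call it $\hat X\to X_{j-1}$. Let $\hat E_j$ be the strict transform of $E_j$.

The morphism $X_0\to\hat X$ is an isomorphism outside finitely many points of $\hat X$. The pull-back of $-K_{\hat X}$ is the sum of $-K_{X_0}$ and an effective exceptional divisor. Hence $-K_{\hat X}$ is nef on $\hat E_j$. It is also big there, because $X_0\to X$ is small and $-K_X$ is $f$-ample.

Apply \eqref{gain} to $\hat X\to X_{j-1}$ and to a line of $E_j$ through $p$. We get $\lambda_j\ge\lambda_i$, that is, $c_j\le c_i$. Let $w\ge1$ be the weighted order at $p$ of a local equation of $E_j$. By Lemma \ref{model},
$$(-K_{\hat X})^{n-1}\cdot\hat E_j=c_j\lambda_j^{n-1}-w\,c_i\lambda_i^{n-1}.$$
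The function $c\mapsto c\,(n-2+1/c)^{n-1}$ is increasing for $c\ge1$. So this number is not positive, which contradicts bigness.

\smallskip
Thus $X_0\to X_s$ is a weighted blow-up of $s$ distinct smooth points. By \eqref{gain}, no curve contracted by $X_s\to Z$ passes through these points, so $X_s\to Z$ is an isomorphism near them. Hence each $E_i$ is a full fibre of $X_0\to Z$. Since $-K_{X_0}$ is ample on it, $X_0\to X$ is an isomorphism near $E_i$. On every other fibre $K_{X_0}$ is numerically trivial, so that fibre is contracted to a point of $X$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{fibre} the general fibre of $E\to C$ has dimension $r+1$. So $\codim_ZC=r+2$.

For (1) we may assume that $Z$ is affine. Choose a morphism $Z\to\A^{\dim C}$ which is dominant on $C$. Let $\Omega$ be an algebraic closure of the function field of $\A^{\dim C}$; it is isomorphic to $\C$ as a field. Pass to the geometric generic fibre $X_\Omega\to Z_\Omega$, near a point $p$ of the finite set $C_\Omega$.

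A rational curve over $p$ spreads out to a family of rational curves of the same degree contracted by $f$. So the length does not decrease, and Proposition \ref{local} applies in dimension $r+2$. By flat base change, the graded ring which it describes is $\gr_E\otimes_{\C(C)}\Omega$.

A minimal system of homogeneous generators of $\gr_E$ remains minimal after this field extension. It therefore consists of $r+2$ algebraically independent elements of degrees $1,a,b,\ldots,b$, where $b=ac$. Now (1) follows from Lemma \ref{graded}.

For (2), note that every monomial of weight at least $b$ has a factor of weight exactly $b$. If it involves a variable of weight $b$, take that variable. If it is $x_1^{s_1}x_2^{s_2}$, take $x_1^{b-ai}x_2^i$ with $i=\min(s_2,c)$. Hence $J_{mb}=J_b^m$, so $f_*\cO_X(-mbE)$ and $\cI^m$ agree at the generic point $\eta$ of $C$.

A function lies in $f_*\cO_X(-mbE)$ if and only if its germ at $\eta$ does, because this is a condition on its order along $E$. So $f_*\cO_X(-mbE)=\cI^{(m)}$. As $-E$ is $f$-ample, $X=\Proj\bigoplus_{m\ge0}\cI^{(m)}$.
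\end{proof}

\begin{thebibliography}{99}

\bibitem{An18} M. Andreatta. Lifting weighted blow-ups. arXiv:1609.00156.

\bibitem{AO02} M. Andreatta and G. Occhetta. Special rays in the Mori cone of a projective variety. \emph{Nagoya Math. J.} 168 (2002), 127--137.

\bibitem{AT14} M. Andreatta and L. Tasin. Fano-Mori contractions of high length on projective varieties with terminal singularities. \emph{Bull. London Math. Soc.} 46 (2014); arXiv:1212.5075.

\bibitem{AT16} M. Andreatta and L. Tasin. Local Fano-Mori contractions of high nef-value. arXiv:1405.5353.

\bibitem{AW93} M. Andreatta and J. A. Wi\'sniewski. A note on nonvanishing and applications. \emph{Duke Math. J.} 72 (1993), 739--755.

\bibitem{AD13} C. Araujo and S. Druel. On Fano foliations. \emph{Adv. Math.} 238 (2013), 70--118.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010), 405--468.

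\bibitem{BM16} F. Bogomolov and M. McQuillan. Rational curves on foliated varieties. In \emph{Foliation theory in algebraic geometry}, Springer, 2016, 21--51.

\bibitem{CMS02} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron. Characterizations of projective space and applications to complex symplectic manifolds. \emph{Adv. Stud. Pure Math.} 35 (2002), 1--88.

\bibitem{FJLR} O. Fujino, E. Jovinelly, B. Lehmann and E. Riedl. A characterization of projective space via lengths of extremal rays. arXiv:2602.22192.

\bibitem{FS20} O. Fujino and H. Sato. Notes on toric varieties from Mori theoretic viewpoint, II. arXiv:1710.05151.

\bibitem{Fu89} T. Fujita. Remarks on quasi-polarized varieties. \emph{Nagoya Math. J.} 115 (1989), 105--123.

\bibitem{Fu90} T. Fujita. \emph{Classification theories of polarized varieties}. Cambridge University Press, 1990.

\bibitem{GKKP} D. Greb, S. Kebekus, S. Kov\'acs and T. Peternell. Differential forms on log canonical spaces. \emph{Publ. Math. IH\'ES} 114 (2011), 87--169.

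\bibitem{HN13} A. H\"oring and C. Novelli. Mori contractions of maximal length. arXiv:1201.4009.

\bibitem{JLR1} E. Jovinelly, B. Lehmann and E. Riedl. Free curves and fundamental groups. arXiv:2510.27031.

\bibitem{JLR2} E. Jovinelly, B. Lehmann and E. Riedl. Optimal bounds in Bend-and-Break. Preprint, 2025.

\bibitem{JLR3} E. Jovinelly, B. Lehmann and E. Riedl. Finding large families of rational curves through Bend-and-Break. arXiv:2608.27696.

\bibitem{Ka91} Y. Kawamata. On the length of an extremal rational curve. \emph{Invent. Math.} 105 (1991), 609--611.

\bibitem{KST07} S. Kebekus, L. Sol\'a Conde and M. Toma. Rationally connected foliations after Bogomolov and McQuillan. \emph{J. Algebraic Geom.} 16 (2007), 65--81.

\bibitem{Ko96} J. Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem{Ko13} J. Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge University Press, 2013.

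\bibitem{KM98} J. Koll\'ar and S. Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem{LRT} B. Lehmann, E. Riedl and S. Tanimoto. Non-free curves on Fano varieties. arXiv:2304.05438.

\bibitem{Mo88} S. Mori. Flip theorem and the existence of minimal models for $3$-folds. \emph{J. Amer. Math. Soc.} 1 (1988), 117--253.

\bibitem{Zh06} Q. Zhang. Rational connectedness of log $\Q$-Fano varieties. \emph{J. Reine Angew. Math.} 590 (2006), 131--142.

\end{thebibliography}
\end{document}
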